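\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\bfp}{\boldsymbol{p}}
\newcommand{\bft}{\boldsymbol{t}}
\newcommand{\bfn}{\boldsymbol{n}}
\newcommand{\bfb}{\boldsymbol{b}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}

\begin{document}

\title{A short proof of the polarization tensor formula\\
  for thin tubular structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the polarization tensor of a thin, curved and twisted tube
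  with an arbitrary measurable cross-section.
  Capdeboscq, Griesmaier and Kn\"oller proved that this tensor acts as
  the identity along the center curve, and as the planar polarization
  tensor of the cross-section in the normal plane.
  We give a short proof of their theorem in its full generality.
  The corrector equations for the tube and for its cross-section are
  tested with each other's solutions, and the results are subtracted.
  No approximate corrector has to be constructed, and the only
  analytic tools are the energy estimate and Rellich's theorem.
\end{abstract}

{\small\noindent
  Mathematics subject classifications (MSC2010): 35C20, (35B27, 78A45)
  \\\noindent
  Short title: Polarization tensors of thin tubes
}

\section{Introduction}
This note concerns the response of a thin penetrable tube to an
applied field.
The tube is obtained by moving a small planar set along a space curve
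while rotating it in the normal plane.
When the tube is illuminated by a time-harmonic electromagnetic wave,
the scattered field is to leading order an integral over the curve
\cite[Thm.~3.1]{CGK}.
The integrand contains two polarization tensors, one for the
permittivity and one for the permeability.
Both are defined through the same scalar elliptic problem, and the
task is to compute them.

Polarization tensors for general sets of small volume were introduced
in \cite{CV} (see \cite{Gri} for Maxwell's equations).
For straight cylinders they were reduced to the tensor of the
cross-section in \cite{BCGF}.
The reduction for curved and twisted tubes is the main theorem of
Capdeboscq, Griesmaier and Kn\"oller \cite[Thm.~4.1]{CGK}.
It has since been carried over, with the same proof, to metallic
nanowires \cite{FGKR}, and it has been applied in shape optimization
(see, e.g., \cite{AGK,FGKR,Kno}).

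The proof in \cite{CGK} first extends the definition of the tensor to
nonconstant applied fields, using $W^{1,p}$ estimates.
The tangential direction is then treated with an $L^\infty$ estimate
and with a priori bounds for polarization tensors.
For the normal directions, the three-dimensional corrector is
approximated in the energy norm.
This step involves a family of anisotropic planar problems, their
derivatives with respect to arc length, a Caccioppoli inequality, and
shrinking cut-off layers at the ends of the tube.

We show that all of these steps can be omitted.
The tensor depends only on averages of the gradient of the corrector,
and such averages can be computed by reciprocity.
Testing two equations with each other's localized solutions is a
classical device.
It is the method of oscillating test functions of Murat and Tartar
\cite{MT}, and it was used for inclusions of small volume in \cite{CV}
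(see also \cite{CO}) to compare two solutions in the same medium.
Our contribution is to apply it to a three-dimensional and a
two-dimensional corrector.
The localization removes the ends of the tube from the argument.
Curvature, torsion and twist appear in the comparison through a single
error term, which is proportional to the radius of the localization.

Section~\ref{sec:Setting} describes the geometry, and
Section~\ref{sec:Correctors} recalls the definition of the tensors.
The theorem is stated and proved in Section~\ref{sec:Tensor}.
The one auxiliary lemma is proved in the appendix.
Apart from textbook facts on Sobolev spaces, no result from the
literature is used in the proofs.

\section{Thin tubular structures}
\label{sec:Setting}
We work in the setting of \cite{CGK}.
Balls $B_R\subseteq\R^3$ and disks $B_r'\subseteq\R^2$ are centered at
the origin.
A prime marks a two-dimensional object, and a dot over a symbol
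denotes the derivative with respect to arc length.

Let $\bfp:(-L,L)\to\R^3$ be a $C^3$ arc length parametrization of a
simple curve that is compactly contained in $B_R$ and has nonvanishing
curvature.
Let $(\bft,\bfn,\bfb)$ be its Frenet--Serret frame.
Given a \emph{twist} $\theta\in C^1([-L,L])$, we write $R_\theta(s)$
for the planar rotation by the angle $\theta(s)$, and we put
\begin{equation*}
  N := \begin{bmatrix}\bfn & \bfb\end{bmatrix}R_\theta
  \in\R^{3\times2}\,, \qquad
  Q := \begin{bmatrix}\bft & N\end{bmatrix}\in\R^{3\times3}\,.
\end{equation*}
Both are $C^1$ functions of $s$, and $Q(s)$ is orthogonal.
The radius $r>0$ is chosen such that
\begin{equation*}
  X(s,y) := \bfp(s)+N(s)y\,, \qquad (s,y)\in(-L,L)\times B_r'\,,
\end{equation*}
is a $C^1$ diffeomorphism onto its image.

Let $I:=(-\ell,\ell)$ with $0<\ell<L$, and let $K:=\bfp(I)$ be the
\emph{center curve}.
We consider radii $\rho_n\to0$ and measurable \emph{cross-sections}
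$D_n'\subseteq B_{\rho_n}'$ of area $\delta_n:=|D_n'|>0$.
The associated \emph{thin tubes} are
\begin{equation*}
  D_n := X(I\times D_n')\,.
\end{equation*}
We fix $r_0\in(0,r)$ such that $X$ maps the closure of the cylinder
$Z:=I\times B_{r_0}'$ into $B_R$, and we discard the finitely many $n$
with $\rho_n\geq r_0$.

The Jacobian matrix of $X$ is
$DX=\begin{bmatrix}\bft+\dot Ny & N\end{bmatrix}=Q+O(|y|)$.
This matrix and its inverse are bounded on the compact set
$\overline Z$.
Hence $J:=|\det DX|$ and $A:=J\,(DX)^{-\top}$ satisfy
\begin{equation}
  \label{eq:Geometry}
  |J(s,y)-1|+|A(s,y)-Q(s)| \,\leq\, C|y| \qquad\text{in } Z\,.
\end{equation}
In particular, $|D_n|/\delta_n\to2\ell$.
The map $V\mapsto v:=V\circ X$ is an isomorphism from $H^1(X(Z))$ onto
$H^1(Z)$, and the chain rule holds (see \cite[Prop.~9.6]{Bre}).
With $\nabla':=\nabla_y$ it reads
\begin{equation}
  \label{eq:Chain}
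  \partial_s v = (\bft+\dot Ny)\cdot(\nabla V)\circ X\,,\qquad
  \nabla' v = N^\top(\nabla V)\circ X\,,\qquad
  A\nabla_{s,y}v = J\,(\nabla V)\circ X\,.
\end{equation}

\section{The corrector potentials}
\label{sec:Correctors}
Let $\gamma_0,\gamma_1>0$ be the values of the permittivity, or of the
permeability, outside and inside the tube.
We set
\begin{equation*}
  \beta:=\gamma_1-\gamma_0\,,\qquad
  \sigma_n:=\gamma_0+\beta\chi_{D_n}\,,\qquad
  \sigma_n':=\gamma_0+\beta\chi_{D_n'}\,.
\end{equation*}
For constant vectors $\xi\in\R^3$ and $\eta\in\R^2$, the
\emph{corrector potentials} $W_n^\xi\in H^1_0(B_R)$ and
$w_n^\eta\in H^1_0(B_r')$ are the unique solutions of
\begin{align}
  \int_{B_R}\bigl(\sigma_n\nabla W_n^\xi+\beta\chi_{D_n}\xi\bigr)
  \cdot\nabla V\dx &= 0
  \qquad\text{for all } V\in H^1_0(B_R)\,, \label{eq:Corr3D}\\
  \int_{B_r'}\bigl(\sigma_n'\nabla' w_n^\eta+\beta\chi_{D_n'}\eta\bigr)
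  \cdot\nabla' v\dy &= 0
  \qquad\text{for all } v\in H^1_0(B_r')\,. \label{eq:Corr2D}
\end{align}
The \emph{polarization tensor of the tubes} is the symmetric matrix
field $\M\in L^2(K,\R^{3\times3})$, and the
\emph{polarization tensor of the cross-sections} is the symmetric
matrix $m\in\R^{2\times2}$, determined by
\begin{align}
  \frac1{2\ell}\int_K(\xi\cdot\M\xi)\,\psi\ds
  &= \lim_{n\to\infty}\frac1{|D_n|}\int_{D_n}
  \xi\cdot\bigl(\xi+\nabla W_n^\xi\bigr)\psi\dx\,,
  && \xi\in\R^3,\ \psi\in C(\overline{B_R})\,, \label{eq:DefM}\\
  (\eta\cdot m\eta)\,\psi(0)
  &= \lim_{n\to\infty}\frac1{\delta_n}\int_{D_n'}
  \eta\cdot\bigl(\eta+\nabla' w_n^\eta\bigr)\psi\dy\,,
  && \eta\in\R^2,\ \psi\in C(\overline{B_r'})\,. \label{eq:Defm}
\end{align}
The limits are taken along a subsequence for which they exist, and we
do not relabel it (see Remark~\ref{rem:Subsequences}).
If $\beta=0$, then the correctors vanish, both tensors are identity
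matrices, and there is nothing to prove.
From now on $\beta\neq0$.

We define matrices $m_n\in\R^{2\times2}$ by
\begin{equation}
  \label{eq:Defmn}
  m_n\eta := \eta+\frac1{\delta_n}\int_{D_n'}\nabla' w_n^\eta\dy\,.
\end{equation}
They are symmetric, because \eqref{eq:Corr2D} with $v=w_n^\zeta$,
$\zeta\in\R^2$, gives
\begin{equation*}
  \beta\int_{D_n'}\eta\cdot\nabla' w_n^\zeta\dy
  = -\int_{B_r'}\sigma_n'\nabla' w_n^\eta\cdot\nabla' w_n^\zeta\dy\,.
\end{equation*}
Thus \eqref{eq:Defm} with $\psi=1$ says that $m_n\to m$.

\section{The polarization tensor of a thin tube}
\label{sec:Tensor}
We can now state the result of \cite[Thm.~4.1]{CGK}.

\begin{theorem}
  \label{thm:Main}
  Let $(D_n)_n$ be thin tubes with measurable cross-sections
  $(D_n')_n$ as in Section~\ref{sec:Setting}, and let $\M$ and $m$ be
  given by \eqref{eq:DefM} and \eqref{eq:Defm}.
  Then
  \begin{equation}
    \label{eq:Formula}
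    \M(\bfp(s)) = \bft(s)\bft(s)^\top+N(s)\,m\,N(s)^\top
    \qquad\text{for a.e.\ } s\in I\,.
  \end{equation}
  In particular, the following holds for a.e.\ $s\in I$.
  \begin{enumerate}
  \item[(a)] The tangent $\bft(s)$ is an eigenvector of $\M(\bfp(s))$
    with eigenvalue $1$.
  \item[(b)] For every $\xi'\in\R^2$, the normal vector
    $\xi(s):=\begin{bmatrix}\bfn(s)&\bfb(s)\end{bmatrix}\xi'$
    satisfies
    \begin{equation*}
      \xi(s)\cdot\M(\bfp(s))\,\xi(s)
      = \xi'\cdot R_\theta(s)\,m\,R_\theta^{-1}(s)\,\xi'\,.
    \end{equation*}
  \end{enumerate}
\end{theorem}

For the proof we fix constant vectors $\xi\in\R^3$ and $\eta\in\R^2$,
and we consider
\begin{equation*}
  U_n:=W_n^\xi\circ X\,,\qquad
  G_n:=(\nabla W_n^\xi)\circ X\,,\qquad
  w_n:=w_n^\eta
\end{equation*}
as functions on $Z$, the last one being independent of $s$.
Lemma~\ref{lmm:Estimates}, applied to \eqref{eq:Corr3D} and to
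\eqref{eq:Corr2D}, gives
\begin{equation}
  \label{eq:Bounds}
  \|G_n\|_{L^2(Z)}+\|\nabla' w_n\|_{L^2(Z)} \leq C\delta_n^{1/2}\,,
  \qquad
  \|U_n\|_{L^2(Z)}+\|w_n\|_{L^2(Z)} = o\bigl(\delta_n^{1/2}\bigr)\,.
\end{equation}
Here and below, $C$ is independent of $n$.
The next proposition identifies the tangential and the normal part of
the cross-sectional average
\begin{equation*}
  g_n(s):=\frac1{\delta_n}\int_{D_n'}G_n(s,y)\dy\,,\qquad s\in I\,.
\end{equation*}

\begin{proposition}
  \label{pro:Averages}
  For every $\varphi\in C^1_c(I)$ we have, as $n\to\infty$,
  \begin{align}
    \int_I\varphi\;\bft\cdot g_n\ds &\to 0\,, \label{eq:Tangential}\\
    e_n:=\int_I\varphi\,
    \bigl(N\eta\cdot g_n-\xi\cdot N(m_n-\Id_2)\eta\bigr)\ds &\to 0\,.
    \label{eq:Normal}
  \end{align}
\end{proposition}

\begin{proof}[Proof of \eqref{eq:Tangential}]
  By \eqref{eq:Chain},
  $\bft\cdot G_n=\partial_sU_n-\dot Ny\cdot G_n$.
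  Since $U_n(\cdot,y)\in H^1(I)$ for a.e.\ $y$, we may integrate by
  parts in $s$, which gives
  \begin{equation*}
    \delta_n\int_I\varphi\;\bft\cdot g_n\ds
    = -\int_{I\times D_n'}
    \bigl(\dot\varphi\,U_n+\varphi\,\dot Ny\cdot G_n\bigr)\dy\ds\,.
  \end{equation*}
  By the Cauchy--Schwarz inequality and \eqref{eq:Bounds}, the modulus
  of the right hand side is at most
  \begin{equation*}
    C\delta_n^{1/2}
    \bigl(\|U_n\|_{L^2(Z)}+\rho_n\|G_n\|_{L^2(Z)}\bigr)
    = o(\delta_n)\,. \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of \eqref{eq:Normal}]
  On $Z$ we have $\chi_{D_n}\circ X=\chi_{D_n'}$.
  So the fluxes in \eqref{eq:Corr3D} and \eqref{eq:Corr2D}, viewed as
  functions on $Z$, are
  \begin{equation*}
    F_n:=\sigma_n'G_n+\beta\chi_{D_n'}\xi
    \qquad\text{and}\qquad
    f_n:=\sigma_n'\nabla' w_n+\beta\chi_{D_n'}\eta\,.
  \end{equation*}
  By \eqref{eq:Bounds}, their norms in $L^2(Z)$ are at most
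  $C\delta_n^{1/2}$.
  Since $\nabla'U_n=N^\top G_n$ by \eqref{eq:Chain}, the terms
  containing $\sigma_n'$ cancel in the difference
  \begin{equation}
    \label{eq:Pointwise}
    f_n\cdot\nabla'U_n-F_n\cdot N\nabla' w_n
    = \beta\chi_{D_n'}
    \bigl(N\eta\cdot G_n-\xi\cdot N\nabla' w_n\bigr)\,.
  \end{equation}

  Fix $a\in(0,r_0)$ and $h\in C^1_c(B_a')$ with $0\leq h\leq1$ and
  $h=1$ on $B_{a/2}'$, and put $\Phi(s,y):=\varphi(s)h(y)$.
  We multiply \eqref{eq:Pointwise} by $\Phi$ and integrate.
  Once $\rho_n<a/2$ we have $h=1$ on $D_n'$, and \eqref{eq:Defmn}
  yields
  \begin{equation}
    \label{eq:Reciprocity}
    \beta\delta_ne_n
    = \int_Z\Phi\,f_n\cdot\nabla'U_n\dy\ds
    - \int_Z\Phi\,F_n\cdot N\nabla' w_n\dy\ds\,.
  \end{equation}

  For the first integral we test the planar equation
  \eqref{eq:Corr2D} with $(\Phi U_n)(s,\cdot)$.
  Extended by zero, this function lies in $H^1_0(B_r')$ for a.e.\ $s$.
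  Integrating over $s$ and using \eqref{eq:Bounds}, we get
  \begin{equation*}
    \int_Z\Phi\,f_n\cdot\nabla'U_n\dy\ds
    = -\int_ZU_n\,f_n\cdot\nabla'\Phi\dy\ds
    = o(\delta_n)\,.
  \end{equation*}

  For the second integral we test the spatial equation
  \eqref{eq:Corr3D} with $(\Phi w_n)\circ X^{-1}$.
  This function has compact support in $X(Z)$, so its extension by
  zero lies in $H^1_0(B_R)$.
  By \eqref{eq:Chain}, the result is
  $\int_ZF_n\cdot A\nabla_{s,y}(\Phi w_n)\dy\ds=0$.
  Moreover, $N\nabla' w_n=Q\nabla_{s,y}w_n$ because $\partial_sw_n=0$.
  Therefore,
  \begin{equation*}
    \int_Z\Phi\,F_n\cdot N\nabla' w_n\dy\ds
    = \int_Z\Phi\,F_n\cdot(Q-A)\nabla_{s,y}w_n\dy\ds
    - \int_Zw_n\,F_n\cdot A\nabla_{s,y}\Phi\dy\ds\,.
  \end{equation*}
  The last term is $o(\delta_n)$ by \eqref{eq:Bounds}.
  We have $|\Phi|\leq\|\varphi\|_\infty$, and \eqref{eq:Geometry}
  gives $|Q-A|\leq Ca$ on the support of~$\Phi$.
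  So the first term on the right has modulus at most $Ca\delta_n$,
  with $C$ independent of $a$ and $n$.

  Now \eqref{eq:Reciprocity} shows that
  $|\beta|\limsup_{n\to\infty}|e_n|\leq Ca$.
  The numbers $e_n$ do not depend on $a$, and \eqref{eq:Normal}
  follows as $a\to0$.
\end{proof}

It remains to insert these limits into the definition of $\M$.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
  The Cauchy--Schwarz inequality and \eqref{eq:Bounds} give
  $\|g_n\|_{L^2(I)}\leq\delta_n^{-1/2}\|G_n\|_{L^2(Z)}\leq C$.
  Since $C^1_c(I)$ is dense in $L^2(I)$, $\eta$ is arbitrary, and
  $m_n\to m=m^\top$, Proposition~\ref{pro:Averages} shows that
  \begin{equation*}
    \bft\cdot g_n\rightharpoonup0
    \qquad\text{and}\qquad
    N^\top g_n\rightharpoonup(m-\Id_2)N^\top\xi
    \qquad\text{weakly in } L^2(I)\,.
  \end{equation*}
  Let $M:=\bft\bft^\top+NmN^\top$.
  As $\bft\bft^\top+NN^\top=\Id_3$, it follows that
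  $\xi+g_n\rightharpoonup M\xi$.

  Let $\psi\in C(\overline{B_R})$.
  The supremum of $|J\,(\psi\circ X)-\psi\circ\bfp|$ over
  $I\times D_n'$ tends to zero, while
  $\|\xi+G_n\|_{L^1(I\times D_n')}\leq C\delta_n$ by
  \eqref{eq:Bounds}.
  Hence
  \begin{equation*}
    \frac1{|D_n|}\int_{D_n}\bigl(\xi+\nabla W_n^\xi\bigr)\psi\dx
    = \frac{\delta_n}{|D_n|}\int_I(\xi+g_n)\,(\psi\circ\bfp)\ds+o(1)
    \,\to\, \frac1{2\ell}\int_IM\xi\,(\psi\circ\bfp)\ds\,.
  \end{equation*}
  Every function in $C_c(I)$ has the form $\psi\circ\bfp$.
  Comparing with \eqref{eq:DefM}, we find that
  $\xi\cdot(\M\circ\bfp)\xi=\xi\cdot M\xi$ a.e.\ in $I$ for each
  $\xi$.
  Both matrices are symmetric, so finitely many choices of $\xi$ give
  \eqref{eq:Formula}.
  Part~(a) follows from $N^\top\bft=0$.
  Part~(b) follows from $\bft(s)\cdot\xi(s)=0$ and
  $N(s)^\top\xi(s)=R_\theta^{-1}(s)\xi'$.
\end{proof}

\begin{remark}
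  \label{rem:Subsequences}
  The argument also gives the existence of the tensors.
  By \eqref{eq:Bounds},
  $\|\eta+\nabla' w_n^\eta\|_{L^1(D_n')}\leq C\delta_n$.
  So $(m_n)_n$ is bounded, and \eqref{eq:Defm} holds along every
  subsequence on which $(m_n)_n$ converges.
  The last proof shows that \eqref{eq:DefM} holds along the same
  subsequence.
  Conversely, if \eqref{eq:DefM} holds along a subsequence, then
  \eqref{eq:Formula} forces each accumulation point of the
  corresponding matrices $m_n$ to equal $N^\top(\M\circ\bfp)N$ a.e.,
  so these matrices converge.
  Thus $\M$ and $m$ exist along exactly the same subsequences.
  \hfill$\lozenge$
\end{remark}

\begin{remark}
  We have used only that $Q=\begin{bmatrix}\bft & N\end{bmatrix}$ is
  an orthonormal frame of class $C^1$.
  Formula~\eqref{eq:Formula} therefore holds for any such frame along
  a $C^2$ curve, whose curvature may vanish (for $C^3$ curves this was
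  observed in \cite{FGKR}).
  Closed center curves are covered by cutting them at one point,
  because the cut-off functions have compact support in $Z$ and $X$
  needs to be injective only on this open cylinder.
  \hfill$\lozenge$
\end{remark}

\section*{Conclusions}
The polarization tensor of a thin tube is determined by one
integration by parts along the center curve and by the reciprocity
identity \eqref{eq:Reciprocity}.
In both steps the derivatives of the cut-off functions are harmless,
because the correctors are asymptotically smaller than their
gradients.
The argument yields the whole matrix at once, so the eigenvector
property of the tangent requires no a priori bounds for polarization
tensors.

\appendix
\section*{Appendix}
\section{Two estimates}
The estimates below are known.
A duality argument even gives a rate in the second one (see
\cite{CV} and \cite[Lmm.~B.1]{CGK}).
We need no rate, and so a standard compactness argument suffices.

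\begin{lemma}
  \label{lmm:Estimates}
  Let $\Omega\subseteq\R^d$ be a ball, let $\xi\in\R^d$, and let
  $S_n\subseteq\Omega$ be measurable with $0<|S_n|\to0$.
  If $u_n\in H^1_0(\Omega)$ satisfies
  \begin{equation*}
    \int_\Omega\bigl((\gamma_0+\beta\chi_{S_n})\nabla u_n
    +\beta\chi_{S_n}\xi\bigr)\cdot\nabla v\dx=0
    \qquad\text{for all } v\in H^1_0(\Omega)\,,
  \end{equation*}
  then $\|\nabla u_n\|_{L^2(\Omega)}\leq C|S_n|^{1/2}$ and
  $\|u_n\|_{L^2(\Omega)}=o(|S_n|^{1/2})$.
\end{lemma}

\begin{proof}
  The choice $v=u_n$ gives
  $\min\{\gamma_0,\gamma_1\}\|\nabla u_n\|_{L^2(\Omega)}
  \leq|\beta|\,|\xi|\,|S_n|^{1/2}$.
  Consequently, for each fixed $v\in H^1_0(\Omega)$,
  \begin{equation*}
    \gamma_0\Bigl|\int_\Omega\nabla u_n\cdot\nabla v\dx\Bigr|
    = \Bigl|\beta\int_{S_n}(\xi+\nabla u_n)\cdot\nabla v\dx\Bigr|
    \leq C|S_n|^{1/2}\|\nabla v\|_{L^2(S_n)}\,.
  \end{equation*}
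  The last factor tends to zero since $|S_n|\to0$.
  Thus $|S_n|^{-1/2}u_n\rightharpoonup0$ weakly in $H^1_0(\Omega)$.
  By Rellich's theorem the embedding of $H^1_0(\Omega)$ into
  $L^2(\Omega)$ is compact (see \cite[Thm.~9.16]{Bre}), and hence
  $|S_n|^{-1/2}u_n\to0$ in $L^2(\Omega)$.
\end{proof}

\end{document}
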